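\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\def\IE{{\mathbb E}}
\def\IP{{\mathbb P}}
\def\IR{{\mathbb R}}
\def\IZ{{\mathbb Z}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}
\def\n{\noindent}
\def\ve{\varepsilon}
\def\Id{{\rm Id}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE LARGE DEVIATION PRINCIPLE \\
FOR OCCUPATION TIME PROFILES \\ OF RANDOM INTERLACEMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
Li and Sznitman proved that the density profile of the occupation times of random
interlacements in a large box of $\IZ^d$, $d\ge 3$, obeys a large deviation principle
whose rate function is a Dirichlet energy. We give a short proof of their theorem. We
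show that the normalized logarithmic Laplace transform of the profile converges for
every continuous test function, and that the limit is finite exactly on an open set,
where it is smooth. The G\"artner--Ellis theorem then gives the upper and the lower
bound together. The argument uses neither Brownian interlacements, Schr\"odinger
semi-groups, subadditivity, nor $\Gamma$-convergence.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Random interlacements, introduced in \cite{Szni10}, are a Poisson cloud of doubly
infinite random walk trajectories. The time that the cloud spends at each site is a
strongly correlated field, and changing its local averages throughout a box of side $N$
has an exponential cost of order $N^{d-2}$. Li and Sznitman \cite{LiSzni15} determined
this cost in the form of a large deviation principle. Variational problems of the same
kind appear in later work on disconnection and bulk deviations, see
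\cite{ChiaNitz20}, \cite{LiSzni14}, \cite{Szni19}. The purpose of this note is to
prove the principle of \cite{LiSzni15} directly on the lattice, with textbook tools.

\medskip
Here is the statement. Let $d\ge 3$ and $u>0$. For $x\in\IZ^d$, let $L_{x,u}$ be the
occupation time of $x$ by continuous time random interlacements at level $u$, governed
by a probability $\IP$ (see Section 1). Fix a closed box $B\subseteq\IR^d$, that is, a
product of $d$ non-degenerate compact intervals. We write $m_B$ for Lebesgue measure
on $B$, and $M_+(B)$ for the set of finite positive measures on $B$, with the weak
topology generated by the space $C(B)$ of continuous functions. The density profile is
\begin{equation}\label{0.1}
\rho_{N,u}=\frac1{N^d}\sum_{x\in(NB)\cap\IZ^d}L_{x,u}\,\delta_{x/N}\in M_+(B),
\qquad N\ge1.
\end{equation}
When $\mu\in M_+(B)$ has a density with respect to $m_B$, we set
\begin{equation}\label{0.2}
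I_u(\mu)=\inf\Big\{\frac12\int_{\IR^d}|\nabla\varphi|^2dy;\ \varphi\in H^1(\IR^d),\
\varphi=\sqrt{\tfrac{d\mu}{dm_B}}-\sqrt u\ \mbox{ a.e.\ on $B$}\Big\},
\end{equation}
with $\inf\emptyset=\infty$. For all other $\mu$ we set $I_u(\mu)=\infty$. The main
result of \cite{LiSzni15} (Theorem 5.8 there, Theorem \ref{theo3.1} below) says that
$I_u$ is convex with compact level sets, and that for all closed $C$ and open $O$ in
$M_+(B)$,
\begin{equation}\label{0.3}
\begin{split}
\limsup_N\,\frac1{N^{d-2}}\log\IP[\rho_{N,u}\in C]&\le-\frac1d\,\inf_C I_u,\\
\liminf_N\,\frac1{N^{d-2}}\log\IP[\rho_{N,u}\in O]&\ge-\frac1d\,\inf_O I_u.
\end{split}
\end{equation}

The proof in \cite{LiSzni15} first treats Brownian interlacements, by means of gauge
theorems for Schr\"odinger semi-groups and general Cram\'er theory. It transfers the
lower bound to $\IZ^d$ by subadditivity and the scaling limit of \cite{Szni13}. The upper
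bound needs a separate argument, of $\Gamma$-convergence type, with a cut-off lemma for
discrete harmonic functions. Before their Theorem 5.5, Li and Sznitman mention the
convergence of the Laplace transforms as another approach, which they set aside as not
straightforward. This is the approach we take. We show in Theorem \ref{theo2.3} that for
{\it every} $V\in C(B)$, with $a_N=\frac ud N^{d-2}$,
\begin{equation}\label{0.4}
\Lambda_N(V)\stackrel{\rm def}{=}\frac1{a_N}\log\IE\Big[\exp\Big\{\frac{a_N}{u}
\langle\rho_{N,u},V\rangle\Big\}\Big]\ \underset{N\to\infty}{\longrightarrow}\
\Gamma(V)\in(-\infty,\infty],
\end{equation}
where $\Gamma$ is the Legendre transform of $I_1$, see (\ref{1.6}).

\medskip
The proof rests on two observations. First, for small $V$, $\Lambda_N(V)$ is given by
the resolvent of a rescaled Green operator, and these operators converge {\it in norm}.
By analytic continuation, (\ref{0.4}) then holds on the whole open set $\cD$ of
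potentials that are strictly dominated by the Dirichlet energy. Second, one explicit
family of test functions shows that $\Gamma=\infty$ outside $\cD$, boundary included,
see (\ref{2.7}). Thus $\Gamma$ blows up at the boundary of $\cD$. This gives
(\ref{0.4}) outside $\cD$ by convexity, and it also gives the steepness required by the
G\"artner--Ellis theorem.

\medskip
Several ingredients come from earlier work. The functional $\Gamma$, its expression as
a resolvent, and its duality with $I_1$ are found in Section 2 of \cite{LiSzni15}. We
prove what we need of them, and use no result of that article. The Laplace transform
for small potentials is Theorem 2.1 of \cite{Szni12}, and its analytic continuation is
discussed in Remark 2.2 there. The rescaled Green function is used in \cite{Szni13} to
obtain scaling limits of occupation times. The condition defining $\cD$ is a classical
subcriticality criterion for Schr\"odinger operators, see \cite{Chen02}, \cite{Take02}.
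A limit of the same resolvent form, for a single non-negative test function, underlies
the large deviation principle of \cite{TamuZagr09} for the condensed free Bose gas.

\medskip
The note has three sections. Section 1 contains the background material and the
properties of the rate function. Section 2 proves (\ref{0.4}). Section 3 deduces
(\ref{0.3}), and records some extensions in Remark \ref{rem3.2}. Throughout, $c$ is a
positive constant that depends only on $d$ and may vary between occurrences, whereas
$c_0$ is fixed.

\section{Some useful facts about the Dirichlet energy and random interlacements}

This section lists the standard facts that we rely on, and proves two preparatory lemmas.
We write $\langle\mu,V\rangle=\int V\,d\mu$ and $\langle f,h\rangle=\int_{\IR^d}fh\,dy$,
and $\|\cdot\|_q$ for the norm of $L^q(\IR^d)$. Functions in $C(B)$ are extended by $0$
outside $B$, and $C(B)$ carries the supremum norm.

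\medskip
Set $p=\frac{2d}{d-2}$ and $H=\{\varphi\in L^p(\IR^d);\,\nabla\varphi\in L^2(\IR^d)\}$,
so that $H\supseteq H^1(\IR^d)$. We put
$\cE(\varphi,\psi)=\frac12\int\nabla\varphi\cdot\nabla\psi\,dy$ and
$\cE(\varphi)=\cE(\varphi,\varphi)$. For the following facts, see for instance Chapters
6--8 of \cite{LiebLoss01}. The space $(H,\cE)$ is a Hilbert space, in which
$C^\infty_c(\IR^d)$ is dense, and by the theorems of Sobolev and Rellich,
\begin{align}
&\cE(\varphi)\ge c\,\|\varphi\|_p^2,\ \mbox{ for $\varphi\in H$},\label{1.1}\\
&\mbox{weak convergence in $H$ implies strong convergence in $L^2(B)$}.\label{1.2}
\end{align}
If $f_1,f_2\in H^1_{\rm loc}(\IR^d)$, then
$\sqrt{f_1^2+f_2^2}\in H^1_{\rm loc}(\IR^d)$, and
\begin{equation}\label{1.3}
\Big|\nabla\sqrt{f_1^2+f_2^2}\,\Big|^2\le|\nabla f_1|^2+|\nabla f_2|^2\quad\mbox{a.e.}
\end{equation}
Let $G(y,y')=c_0\,|y-y'|^{2-d}$ be the Green function of $-\frac12\Delta$, and write $G$
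also for the integral operator with this kernel. For bounded measurable $h$ with compact
support,
\begin{equation}\label{1.4}
Gh\in H,\quad\mbox{and}\quad\cE(Gh,\psi)=\langle h,\psi\rangle\ \mbox{ for all $\psi\in H$}.
\end{equation}

We turn to the rate function. For $\varphi\in H$ and $V\in C(B)$, we define
\begin{align}
\mu_\varphi&=(1+\varphi)^2\,m_B,\label{1.5}\\
\Gamma(V)&=\sup_{\varphi\in H}\big\{\langle V,(1+\varphi)^2\rangle-\cE(\varphi)\big\}
\in(-\infty,\infty].\label{1.6}
\end{align}
As a supremum of continuous affine functions, $\Gamma$ is convex and lower
semi-continuous on $C(B)$. Moreover, $\Gamma(0)=0$.

\begin{lemma}\label{lem1.1}
The function $I_1$ is convex and has compact level sets, and
\begin{equation}\label{1.7}
I_1(\mu)=\sup_{V\in C(B)}\{\langle\mu,V\rangle-\Gamma(V)\},\ \mbox{ for $\mu\in M_+(B)$}.
\end{equation}
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{1.8}
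I_1(\mu)=\inf\{\cE(\varphi);\ \varphi\in H,\ \mu_\varphi=\mu\}.
\end{equation}
Any $\varphi$ admissible in (\ref{0.2}) is admissible here. Conversely, suppose that
$\mu_\varphi=\mu$, and set $\psi=|1+\varphi|-1$. Then $|\psi|\le|\varphi|$, so by
(\ref{1.3}), $\psi\in H$ and $\cE(\psi)\le\cE(\varphi)$. Pick
$\chi\in C_c^\infty(\IR^d)$ equal to $1$ on the unit ball, and set
$\chi_R=\chi(\cdot/R)$. For large $R$, $\chi_R\psi$ is admissible in (\ref{0.2}), and by
H\"older's inequality,
\[
\|\nabla(\psi-\chi_R\psi)\|_2\le\|(1-\chi_R)\nabla\psi\|_2
+\|\nabla\chi\|_d\,\|\psi\,1_{\{|y|\ge R\}}\|_p\underset{R\to\infty}{\longrightarrow}0.
\]
This proves (\ref{1.8}).

Closed balls of $H$ are weakly sequentially compact. By (\ref{1.2}), the sets
$K_a=\{\mu_\varphi;\,\cE(\varphi)\le a\}$ are therefore compact for the total variation
norm, and hence in $M_+(B)$. So $\{I_1\le a\}=\bigcap_{a'>a}K_{a'}$ is compact. Next,
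given $\varphi_0,\varphi_1\in H$ and $\lambda\in[0,1]$, set
\[
\varphi=\sqrt{(1-\lambda)(1+\varphi_0)^2+\lambda(1+\varphi_1)^2}-1.
\]
Then $\mu_\varphi=(1-\lambda)\mu_{\varphi_0}+\lambda\mu_{\varphi_1}$ and
$|\varphi|\le|\varphi_0|\vee|\varphi_1|$. By (\ref{1.3}), $\varphi\in H$ and
$\cE(\varphi)\le(1-\lambda)\cE(\varphi_0)+\lambda\cE(\varphi_1)$. Hence $I_1$ is convex.

Finally, (\ref{1.6}) and (\ref{1.8}) give
$\Gamma(V)=\sup_\mu\{\langle\mu,V\rangle-I_1(\mu)\}$. Extend $I_1$ by $\infty$ to the
space of finite signed measures on $B$, whose dual for the weak topology is $C(B)$. A
convex lower semi-continuous function with values in $[0,\infty]$ equals its double
Legendre transform (Lemma 4.5.8 of \cite{DembZeit98}), and (\ref{1.7}) follows.
\end{proof}

We now come to the lattice. Let $P_x$ be the law of the simple random walk
$(X_s)_{s\ge0}$ on $\IZ^d$ with jump rate $1$, started at $x$, and let $g(x,x')$ be its
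Green function. By Theorem 1.5.4 of \cite{Lawl91},
\begin{equation}\label{1.9}
g(x,x')=g(0,x'-x)\sim d\,G(x,x'),\ \mbox{ as $|x-x'|\to\infty$}.
\end{equation}
The equilibrium measure $e_K$ of a finite set $K\subseteq\IZ^d$ satisfies
$\sum_x e_K(x)\,g(x,x')=1$ for $x'\in K$. By the definition of random interlacements,
see \cite{Szni12}, $(L_{x,u})_{x\in K}$ is the sum of the occupation times of the
trajectories of a Poisson point process with intensity
$uP_{e_K}=u\sum_xe_K(x)P_x$.

Let $W$ be a function on $\IZ^d$ that vanishes outside $K$, and let $gW$ denote the
operator $h\mapsto\sum_{x'}g(\cdot,x')W(x')h(x')$. The Markov property gives
$E_x[(\int_0^\infty W(X_s)\,ds)^n]=n!\,(gW)^n1(x)$, and likewise for $|W|$. So, for $t$
close to $0$, the exponential formula for Poisson point processes yields, as in
Theorem 2.1 of \cite{Szni12},
\begin{equation}\label{1.10}
\begin{split}
\log\IE\big[e^{t\sum_xW(x)L_{x,u}}\big]
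&=u\,E_{e_K}\big[e^{t\int_0^\infty W(X_s)ds}-1\big]
=u\sum_{n\ge1}t^n\sum_xe_K(x)\,(gW)^n1(x)\\
&=u\sum_{n\ge0}t^{n+1}\sum_xW(x)\,(gW)^n1(x).
\end{split}
\end{equation}
To go beyond small $t$, we use a classical fact that goes back to Pringsheim and Landau
(see also Chapter 7 of \cite{Luka70}).

\begin{lemma}\label{lem1.2}
Let $Y$ be a real random variable, and $F$ a real-analytic function on an open interval
containing $[0,1]$. If $\IE[e^{tY}]=F(t)$ for $t$ close to $0$, then $\IE[e^Y]=F(1)$.
\end{lemma}

\begin{proof}
Set $M(t)=\IE[e^{tY}]$ and $b=\sup\{t;\,M(t)<\infty\}>0$. On $(0,b)$, the function $M$
is analytic, with $M^{(n)}(s)=\IE[Y^ne^{sY}]$. It thus agrees with $F$ on
$(0,b)\cap(0,1]$, and it suffices to show that $b>1$. If $b\le1$, then $F$ is analytic at
$b$, so we can choose $s,r$ with $0<s<b<s+r$ such that the Taylor series of $F$ at $s$
has radius of convergence larger than $r$. By monotone convergence,
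\[
\tfrac12\,M(s+r)\le\IE[e^{sY}\cosh(rY)]=\sum_{n\ge0}\frac{r^{2n}}{(2n)!}\,F^{(2n)}(s)<\infty,
\]
which contradicts the definition of $b$.
\end{proof}

\section{Laplace functional of occupation-time profiles}

The goal of this section is the convergence (\ref{0.4}), see Theorem \ref{theo2.3}. We
prepare for it by comparing the discrete and continuous Green operators in Lemma
\ref{lem2.1}, and by computing $\Gamma$ in Proposition \ref{prop2.2}.

\medskip
With $\lfloor\cdot\rfloor$ denoting the coordinatewise integer part, we set, for
$V\in C(B)$ and $y,y'\in\IR^d$,
\begin{equation}\label{2.1}
V_N(y)=V\big(\lfloor Ny\rfloor/N\big),\qquad
G_N(y,y')=\tfrac1d\,N^{d-2}\,g\big(\lfloor Ny\rfloor,\lfloor Ny'\rfloor\big).
\end{equation}
We write $GV$ and $G_NV_N$ for the integral operators on $L^\infty(\IR^d)$ with kernels
$G(y,y')V(y')$ and $G_N(y,y')V_N(y')$, and $\|\cdot\|$ for the operator norm. Note that
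$V\mapsto GV$ is linear and continuous for this norm.

\begin{lemma}\label{lem2.1} $(V\in C(B))$
\begin{equation}\label{2.2}
\lim_N\|V_N-V\|_1=0\quad\mbox{and}\quad\lim_N\|G_NV_N-GV\|=0.
\end{equation}
In particular, $GV$ is a compact operator.
\end{lemma}

\begin{proof}
The $V_N$ are bounded by $\|V\|_\infty$, vanish outside a fixed bounded set, and converge
pointwise to $V$ off $\partial B$. This gives the first limit. The vector
$\lfloor Ny\rfloor-\lfloor Ny'\rfloor$ is within distance $\sqrt d$ of $N(y-y')$. So
(\ref{1.9}) implies that $G_N\le c\,G$, and that $G_N\to G$ uniformly on
$\{|y-y'|\ge\ve\}$, for each $\ve>0$. We have
\[
\|G_NV_N-GV\|\le\sup_y\int\big|G_N(y,y')V_N(y')-G(y,y')V(y')\big|\,dy'.
\]
Splitting the integral at $|y-y'|=\ve$, we bound the right-hand side by
\[
c\,\ve^2\|V\|_\infty+\|V_N\|_1\sup_{|y-y'|\ge\ve}|G_N(y,y')-G(y,y')|
+c\,\ve^{2-d}\|V_N-V\|_1.
\]
Letting $N\to\infty$ and then $\ve\to0$, we obtain the second limit. Each $G_NV_N$ has
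finite rank, so $GV$ is compact.
\end{proof}

We now define, for $V\in C(B)$,
\begin{equation}\label{2.3}
\theta(V)=\sup\{\langle V,\psi^2\rangle;\ \psi\in H,\ \cE(\psi)\le1\},\quad\mbox{and}\quad
\cD=\{V\in C(B);\ \theta(V)<1\}.
\end{equation}
By (\ref{1.2}) the supremum is attained, and by (\ref{1.1}) $\theta$ is Lipschitz
continuous. Hence $\cD$ is an open set containing $0$. Also,
$\theta(tV)=t\,\theta(V)$ for $t\ge0$.

\begin{proposition}\label{prop2.2} $(V\in C(B))$

\medskip\n
If $V\in\cD$, then $\Id-GV$ has a bounded inverse on $L^\infty(\IR^d)$, and
\begin{equation}\label{2.4}
\Gamma(V)=\langle V,(\Id-GV)^{-1}1\rangle.
\end{equation}
If $V\notin\cD$, then
\begin{equation}\label{2.5}
\Gamma(V)=\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $V\in\cD$. If $h\in L^\infty(\IR^d)$ satisfies $h=G(Vh)$, then by (\ref{1.4}),
$h\in H$ and $\cE(h)=\langle V,h^2\rangle\le\theta(V)\,\cE(h)$, so that $h=0$. Since $GV$
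is compact, $\Id-GV$ is invertible by the Fredholm alternative. Set $f=(\Id-GV)^{-1}1$.
By (\ref{1.4}), $f-1=G(Vf)$ belongs to $H$, and
$\cE(f-1,\psi)=\langle Vf,\psi\rangle$ for all $\psi\in H$. In particular,
$\cE(f-1)=\langle V,f^2\rangle-\langle V,f\rangle$. Writing a generic element of $H$ as
$\varphi=f-1+\psi$ and expanding the squares, we find
\begin{equation}\label{2.6}
\langle V,(1+\varphi)^2\rangle-\cE(\varphi)
=\langle V,f\rangle+\big(\langle V,\psi^2\rangle-\cE(\psi)\big).
\end{equation}
The last bracket is non-positive and vanishes for $\psi=0$. This proves (\ref{2.4}).

\medskip
Now let $V\notin\cD$, and let $\psi$ attain the supremum in (\ref{2.3}). Then
$\langle V,\psi^2\rangle\ge1\ge\cE(\psi)$, and in particular $\psi\ne0$. For $t>0$, set
\[
\varphi_t=\sqrt{1+t^2\psi^2}-1\quad\mbox{and}\quad\eta_t={\rm arsinh}(t\psi).
\]
Both are obtained by applying to $\psi$ a smooth Lipschitz function that vanishes at $0$,
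so both belong to $H$. By the chain rule,
\[
|\nabla\varphi_t|^2+|\nabla\eta_t|^2
=\frac{t^4\psi^2+t^2}{1+t^2\psi^2}\,|\nabla\psi|^2=t^2|\nabla\psi|^2.
\]
Choosing $\varphi=\varphi_t$ in (\ref{1.6}), we thus obtain
\begin{equation}\label{2.7}
\Gamma(V)\ge\langle V,1\rangle+t^2\big(\langle V,\psi^2\rangle-\cE(\psi)\big)+\cE(\eta_t)
\stackrel{(\ref{1.1})}{\ge}\langle V,1\rangle+c\,\|\eta_t\|_p^2.
\end{equation}
As $t\to\infty$, $|\eta_t|$ increases to infinity on $\{\psi\ne0\}$, a set of positive
Lebesgue measure. So (\ref{2.5}) follows by monotone convergence.
\end{proof}

\begin{theorem}\label{theo2.3} ($u>0$, $\Lambda_N$ as in (\ref{0.4}))
\begin{equation}\label{2.8}
\lim_N\Lambda_N(V)=\Gamma(V),\ \mbox{ for all $V\in C(B)$}.
\end{equation}
\end{theorem}

\begin{proof}
Set $W(x)=\frac1{dN^2}V(\frac xN)$ for $x\in\IZ^d$, and
$Y=\sum_xW(x)L_{x,u}=\frac{a_N}u\langle\rho_{N,u},V\rangle$. Identify a bounded function
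$h$ on $\IZ^d$ with the step function $h(\lfloor N\cdot\rfloor)$ on $\IR^d$. Then $gW$
acts as $G_NV_N$, and $u\sum_xW(x)h(x)=a_N\langle V_N,h\rangle$. Summing the geometric
series in (\ref{1.10}), we see that for each $N$, and $t$ close to $0$,
\begin{equation}\label{2.9}
\IE[e^{tY}]=\exp\big\{a_N\,t\,\langle V_N,(\Id-t\,G_NV_N)^{-1}1\rangle\big\}.
\end{equation}

Assume first that $V\in\cD$. Then $tV\in\cD$ for $0\le t\le1$. By Proposition
\ref{prop2.2}, the operators $\Id-t\,GV$, $0\le t\le1$, form a compact subset of the open
set of invertible operators. By (\ref{2.2}), for large $N$, the operators
$\Id-t\,G_NV_N$, $0\le t\le 1$, are invertible as well. For such $N$, the right-hand side
of (\ref{2.9}) is analytic in $t$ on a neighborhood of $[0,1]$, and Lemma \ref{lem1.2}
shows that (\ref{2.9}) holds for $t=1$. By (\ref{2.2}) and the continuity of inversion,
\begin{equation}\label{2.10}
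\Lambda_N(V)=\langle V_N,(\Id-G_NV_N)^{-1}1\rangle\underset{N}{\longrightarrow}
\langle V,(\Id-GV)^{-1}1\rangle\stackrel{(\ref{2.4})}{=}\Gamma(V).
\end{equation}

Assume now that $V\notin\cD$, and set $t_*=1/\theta(V)\in(0,1]$. For $0<t<t_*$ we have
$tV\in\cD$, and Jensen's inequality gives $\Lambda_N(V)\ge\Lambda_N(tV)/t$. Hence
$\liminf_N\Lambda_N(V)\ge\Gamma(tV)/t$, by the first case. Since $\Gamma$ is lower
semi-continuous and $\Gamma(t_*V)=\infty$ by (\ref{2.5}), this bound tends to infinity as
$t\uparrow t_*$. So $\lim_N\Lambda_N(V)=\infty=\Gamma(V)$.
\end{proof}

\section{Large deviations for occupation-time profiles}

It remains to apply the G\"artner--Ellis theorem, which we use in its projective limit
form. Let $\xi_N$ be random elements of $M_+(B)$, and let $a_N\to\infty$. Assume that
$\Lambda(V)=\lim_Na_N^{-1}\log\IE[e^{a_N\langle\xi_N,V\rangle}]$ exists in
$(-\infty,\infty]$ for each $V\in C(B)$. Assume also that for all $k\ge1$ and
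$V^1,\dots,V^k\in C(B)$, the function $\gamma(t)=\Lambda(\sum_it_iV^i)$ on $\IR^k$
satisfies the following conditions, where $U$ is the interior of $\{\gamma<\infty\}$:
\begin{equation}\label{3.1}
\begin{array}{rl}
{\rm i)}&\mbox{$\gamma$ is lower semi-continuous, and $0\in U$},\\[0.5ex]
{\rm ii)}&\mbox{$\gamma$ is differentiable on $U$},\\[0.5ex]
{\rm iii)}&\mbox{$|\nabla\gamma(t)|\to\infty$ whenever $t\in U$ tends to a point of
$\partial U$}.
\end{array}
\end{equation}
Then the laws of $\xi_N$ satisfy a large deviation principle on $M_+(B)$ at speed $a_N$,
with rate function $\mu\mapsto\sup_{V\in C(B)}\{\langle\mu,V\rangle-\Lambda(V)\}$.

This is Corollary 4.6.11 (a) of \cite{DembZeit98}, which is stated on the algebraic dual of
$C(B)$ with the topology of pointwise convergence. By the Riesz representation theorem,
$M_+(B)$ is the closed subset of positive functionals in this space, and the principle
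restricts to it by Lemma 4.1.5 (b) of \cite{DembZeit98}.

\begin{theorem}\label{theo3.1} (Li--Sznitman; $d\ge3$, $B$ a closed box, $u>0$)

\medskip\n
The function $I_u$ is convex and has compact level sets. The laws of $\rho_{N,u}$ on
$M_+(B)$ obey the large deviation principle (\ref{0.3}), with speed $N^{d-2}$ and rate
function $\frac1d\,I_u$.
\end{theorem}

\begin{proof}
Take $\xi_N=\frac1u\,\rho_{N,u}$ and $a_N=\frac ud\,N^{d-2}$. By Theorem \ref{theo2.3},
$\Lambda=\Gamma$. We check (\ref{3.1}). The function $\gamma$ is convex and lower
semi-continuous, and $\gamma(0)=0$. By Proposition \ref{prop2.2},
$\{\gamma<\infty\}=\{t;\,\sum_it_iV^i\in\cD\}$. This set is open, so it equals $U$, and
i) holds. Formula (\ref{2.4}) gives ii), because inversion of operators is a smooth map.
If $t\in U$ tends to a point of $\partial U$, then $\gamma(t)\to\infty$ by lower
semi-continuity, since $\gamma=\infty$ on $\partial U$. By convexity,
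$\gamma(t)\le t\cdot\nabla\gamma(t)$, and iii) follows.

Thus $\frac1u\,\rho_{N,u}$ satisfies a large deviation principle at speed
$\frac ud\,N^{d-2}$. By Lemma \ref{lem1.1}, its rate function is $I_1$, which is convex
and has compact level sets. Finally, $\mu\mapsto u\mu$ is a homeomorphism of $M_+(B)$,
and replacing $\varphi$ by $\sqrt u\,\varphi$ in (\ref{0.2}) shows that
$I_u(\mu)=u\,I_1(\mu/u)$. The theorem follows.
\end{proof}

\begin{remark}\label{rem3.2} \rm ~

\medskip\n
1) The level may depend on $N$, since $u$ enters (\ref{2.9}) only through $a_N$. The same
proof shows that whenever $u_NN^{d-2}\to\infty$, the laws of $\frac1{u_N}\rho_{N,u_N}$
satisfy a large deviation principle at speed $\frac1d\,u_NN^{d-2}$, with rate function
$I_1$.

\medskip\n
2) The argument also applies to the occupation-time measure $\cL_\alpha$ of Brownian
interlacements at level $\alpha$. By Proposition 2.6 of \cite{Szni13}, formula
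(\ref{2.9}) holds for $Y=\langle\cL_\alpha,V\rangle$ and small $t$, with $\alpha$, $V$, $G$
in place of $a_N$, $V_N$, $G_N$. The proof of Theorem \ref{theo2.3} then gives
$\log\IE[e^{\langle\cL_\alpha,V\rangle}]=\alpha\,\Gamma(V)$ for all $V\in C(B)$. So, as
$\alpha\to\infty$, the restriction of $\frac1\alpha\cL_\alpha$ to $B$ satisfies a large
deviation principle at speed $\alpha$, with rate function $I_1$. This is the principle
stated in Theorem 3.2 of \cite{LiSzni15}. \hfill$\square$
\end{remark}

\end{document}
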